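\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Identification by conditions on order statistics:\\ a M\"untz--Sz\'asz theorem for beta densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditions on L-moments, trimmed L-moments and L-comoments prescribe integrals of an unknown function against beta densities. This paper determines when such conditions, placed on two adjacent ranks at each of the sample sizes $n_j$, identify the function. The ranks $k_j$ are arbitrary. The beta densities are complete in $L^p(A)$, for a measurable set $A$ with closure in $(0,1)$, if and only if
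\[
\sum_j\frac{1}{1+n_j(y-k_j/n_j)^2}=\infty\qquad\text{for almost every }y\in A .
\]
For extreme ranks this is M\"untz's condition, while for well spread ranks the threshold becomes $\sum n_j^{-1/2}=\infty$. The proof rests on an estimate for the zeros of beta transforms and on an approximation theorem for sparse sums of Bernstein polynomials. We deduce which of these conditions determine a distribution with given tails, and show that identification can fail when the tails are unknown.
\end{abstract}

\tableofcontents

\section{Motivation and notation}

Let $X_{1:n}\le\dots\le X_{n:n}$ be the order statistics of a sample from a distribution $F$ with finite mean. Their expectations are linear in the quantile function:
\begin{equation}
\mathbb E[X_{k+1:n+1}]=(n+1)\binom nk\int_0^1F^{-1}(x)\,x^k(1-x)^{n-k}dx. \label{os}
\end{equation}
Hosking's L-moments \cite{hosking} are combinations of these numbers, and Broniatowski and Decurninge \cite{bd} define semiparametric models by prescribing finitely many such combinations. We ask which lists of conditions, when continued indefinitely, leave nothing undetermined. Three examples describe the scope of the question.

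\begin{example}
The expected maxima determine $F$; see Chan \cite{chan} and Konheim \cite{konheim}. By M\"untz's theorem, the sample sizes $n_j$ suffice exactly when $\sum1/n_j=\infty$.
\end{example}

\begin{example}\label{extrim}
Expected medians do not separate symmetric distributions, so one rank per sample size may be useless. The first two trimmed L-moments \cite{es} are
\[
\mathbb E[X_{a+1:a+b+1}]\quad\text{and}\quad\tfrac12\mathbb E[X_{a+2:a+b+2}-X_{a+1:a+b+2}].
\]
Prescribing both amounts to prescribing two adjacent expected order statistics.
\end{example}

\begin{example}\label{exco}
Let $X$ be continuous and $Y$ integrable. The expected concomitants of the order statistics of $X$, which define the L-comoments \cite{sx}, are given by (\ref{os}) with $F^{-1}$ replaced by $f(x)=\mathbb E[Y\mid F(X)=x]$. Here the unknown is an arbitrary integrable function.
\end{example}

The question goes back to Hoeffding \cite{hoeffding}. Sufficient conditions were obtained by Pollak \cite{pollak}, Arnold and Meeden \cite{am} and Huang \cite{huang75}. Huang and Hwang \cite{hh} treated it as a completeness problem for beta densities; see the review \cite{huang89}. To our knowledge, the published necessary and sufficient conditions concern systems which reduce to powers of one function. Among them are the extensions of M\"untz's theorem to intervals by Clarkson and Erd\H os \cite{ce} and to sets of positive measure by Borwein and Erd\'elyi \cite{be}. No such reduction is available when the rank varies freely.

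Section \ref{s2} gives the criterion for arbitrary ranks, and Section \ref{s3} applies it to distributions. The longer proofs are in the Appendix.

A \emph{site} is a pair of integers $z=(k,n)$ with $0\le k\le n$. Its \emph{row} is $n$ and its \emph{ratio} is $k/n$. Two edges $z\to z'$ lead to its \emph{children} $(k,n+1)$ and $(k+1,n+1)$, and paths follow edges. Put $e_x(k,n)=x^k(1-x)^{n-k}$, also for non-integer arguments. Then
\begin{equation}
e_x(z)=\sum_{z\to z'}e_x(z'). \label{pascal}
\end{equation}
Let $\zeta(x)=\log\frac x{1-x}$ and $D(t,x)=t\log\frac tx+(1-t)\log\frac{1-t}{1-x}$. We constantly use
\begin{gather}
\log\frac{e_x(nt,n)}{e_y(nt,n)}=n[D(t,y)-D(t,x)]=n(t-y)[\zeta(x)-\zeta(y)]-nD(y,x), \label{ratio}\\
2(t-x)^2\le D(t,x)\le\frac{(t-x)^2}{x(1-x)},\qquad \partial_xD(t,x)=\frac{x-t}{x(1-x)}. \label{kl}
\end{gather}
In particular $x\mapsto e_x(nt,n)$ is unimodal with mode $t$. Lebesgue measure is written $|A|$, and $aI$ is the interval concentric with $I$ of length $a|I|$. Positive constants $c,C$ may change from line to line.

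\section{Completeness of beta densities}\label{s2}

\subsection{The criterion}

Let $n_1<n_2<\cdots$ and $0\le k_j<n_j$ be integers. Let $V$ be the span of the polynomials $e_x(k_j,n_j)$ and $e_x(k_j+1,n_j)$, $j\ge1$, and put
\[
\Delta(y)=\sum_j\frac1{1+n_j(y-k_j/n_j)^2}.
\]
We say that there are \emph{no intermediate ranks} if, for some $\delta>0$, each number $\min(k_j,n_j-k_j)$ is either at most $1/\delta$ or at least $\delta n_j$.

\begin{theorem}\label{main}
Let $1\le p<\infty$ and let $A$ be a measurable set with closure in $(0,1)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Delta(y)=\infty$ for almost every $y\in A$;
\item[(ii)] no nonzero $f\in L^1(A)$ is orthogonal to $V$;
\item[(iii)] $V$ is dense in $L^p(A)$;
\item[(iv)] $V$ is dense for convergence in measure on $A$.
\end{itemize}
If there are no intermediate ranks, this holds for every measurable $A\subset(0,1)$.
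\end{theorem}

For $k_j=0$, condition (i) reads $\sum1/n_j=\infty$, as in \cite{ce} and \cite{be}. Statement (ii) is the identification of the regression function in Example \ref{exco}. The effect of the ranks can be measured exactly.

\begin{corollary}
Fix the sequence $(n_j)$ and a set $A$ of positive measure with closure in $(0,1)$. Every choice of ranks gives completeness in $L^p(A)$ if and only if $\sum1/n_j=\infty$. Some choice does if and only if $\sum n_j^{-1/2}=\infty$.
\end{corollary}

\begin{proof}
The $j$-th term of $\Delta$ is at least $1/(1+n_j)$, and has this order when $k_j=0$. Its integral is at most $\pi n_j^{-1/2}$. If $\sum n_j^{-1/2}=\infty$, the ranks can be chosen so that the intervals $|y-k_j/n_j|\le n_j^{-1/2}$ cover every point infinitely often.
\end{proof}

\subsection{Zeros of beta transforms and sparse Bernstein sums}

The two directions of Theorem \ref{main} come from the next two results, which are proved in the Appendix.

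\begin{proposition}\label{zeros}
Let $f\in L^1(0,1)$ be orthogonal to $V$. Assume that $f$ vanishes near $0$ and $1$, or that there are no intermediate ranks. Then $\Delta<\infty$ almost everywhere on $\{f\ne0\}$.
\end{proposition}

\begin{theorem}\label{elim}
For each $\eta\in(0,1/4)$ there are $c,C,K>0$ with the following property. Let $p$ be a linear combination of the polynomials $e_x(z)$ over any $M$ sites. Let $E\subset[\eta,1-\eta]$ be compact with $|p|\le1$ on $E$, and let $s>0$. Call one of these sites $(k,n)$ \emph{remote} if $|k-ny|\ge Ks$ for all $y\in E$.

Then there are a combination $\tilde p$ over the non-remote sites and, for each remote site $z$, a closed interval $B_z$ containing its ratio, such that
\[
\Big|E\cap\bigcup_zB_z\Big|\le\frac{CM}s,\qquad |p(x)-\tilde p(x)|\le\sum_ze^{-cs\dist(x,B_z)}
\]
for all $x\in[\eta,1-\eta]\setminus\bigcup_zB_z$. In particular $\int_E\min(|p-\tilde p|,1)\le CM/s$.
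\end{theorem}

The constants depend neither on the degree of $p$ nor on its coefficients.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{zeros} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are standard.

Suppose that (i) fails. The series $\Delta$ converges uniformly on a compact $E_0\subset A$ of positive measure, and so does the series with $k_j+1$ in place of $k_j$. By the density theorem there are $\delta>0$ and a compact $E\subset E_0$ of positive measure with $|E_0\cap[y-r,y+r]|\ge\delta r$ for $y\in E$ and $r\le1$. For a site of the system put $d=\dist(k/n,E)$. With finitely many exceptions $nd^2\ge1$, and then
\[
\int_{E_0}\frac{dy}{1+n(y-k/n)^2}\ge\frac{\delta d}{1+4nd^2}\ge\frac{\delta}{5nd}.
\]
Hence the number $M_i$ of sites with $nd<K2^i$ satisfies $\sum_{i\ge0}M_i2^{-i}<\infty$.

Let $p\in V$ and put $p_i=p$ for large $i$. Obtain $p_i$ from $p_{i+1}$ by Theorem \ref{elim}, with $s=2^i$ and the set $E_i'=E\cap\{|p_{i+1}|\le1\}$. Then $p_i$ involves only sites with $nd<K2^i$. For some $i_0$ independent of $p$, the function
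\[
T=\sum_{i\ge i_0}1_{E_i'}\min(|p_{i+1}-p_i|,1)
\]
has integral at most $\epsilon=|E|/100$. The degree of $p_{i_0}$ is bounded by some $d_0$ independent of $p$.

Let $\phi=\pm1/4$ alternate on $10(d_0+1)$ consecutive parts of $E$ of equal measure. Under (iv), some $p\in V$ has $|p-\phi|\le1/16$ on $E$ outside a set of measure $\epsilon$. At points where also $T\le1/16$, downward induction shows that the point lies in every $E_i'$ and that $|p_{i_0}-\phi|\le1/8$. So $p_{i_0}$ has the sign of $\phi$ outside a set of measure $17\epsilon$. But a polynomial of degree at most $d_0$ misses this sign on a set of measure at least $0.4|E|$.
\end{proof}

\begin{remark}
This argument uses neither adjacency nor distinct sample sizes. Divergence of the series almost everywhere is therefore necessary for completeness of every family of beta densities with integer parameters. For single ranks it is not sufficient, by Example \ref{extrim}.
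\end{remark}

\section{Models defined by order statistics conditions}\label{s3}

A difference of quantile functions has locally bounded variation, and this simplifies the criterion. All distributions below have finite mean. Two of them \emph{have the same tails} if their quantile functions agree near $0$ and $1$. They \emph{agree at a site} if they give the same value to (\ref{os}).

\begin{theorem}\label{distr}
\begin{itemize}
\item[(a)] Let $S$ be any set of sites with $n\ge1$ whose ratios are not dense in $[0,1]$, and suppose that $\sum_S1/n<\infty$. For every $F$ with bounded density there is $G\ne F$ with the same tails which agrees with $F$ on $S$.
\item[(b)] Suppose that the ratios $k_j/n_j$ are dense or that $\sum1/n_j=\infty$. Two distributions with the same tails which agree at all sites $(k_j,n_j)$ and $(k_j+1,n_j)$ are equal.
\end{itemize}
\end{theorem}

The proof is in the Appendix. The restrictions near $0$ and $1$ in Theorems \ref{main} and \ref{distr} cannot be removed.

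\begin{proposition}\label{tails}
There are sequences with $k_j/n_j\to0$ and $\sum1/n_j=\infty$ for which a nonzero Lipschitz function on $[0,1]$ is orthogonal to $V$. The corresponding conditions do not determine the uniform distribution, even among distributions with bounded support.
\end{proposition}

We do not obtain a criterion for intermediate ranks with unknown tails.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{zeros}}

Let $\mu\neq0$ be a signed measure on $(0,1)$ of total variation at most $1$. Put $u(s,n)=\int e_x(s,n)\mu(dx)$ for $0\le\Re s\le n$. By (\ref{pascal}), for $N\ge n$,
\begin{equation}
u(s,n)=\sum_i\binom{N-n}iu(s+i,N). \label{flow}
\end{equation}
Let $Z_n(I)$ be the number of $t\in I$ with $u(nt,n)=0$, and let $W_n(I)=\min(Z_n(I)/n,|I|^2)$. Call $[\alpha,\beta]\subset(0,1)$ an \emph{$(n,h)$-gap} if
\[
|u(nw,n)|\le\max(e_\alpha,e_\beta)(n\Re w,n)\qquad\text{for }\Re w\in[\alpha,\beta],\ |\Im w|\le h.
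\]
Subintervals of gaps are gaps. If the inequality holds with an extra factor $6<e^2$, then $[\alpha+n^{-1/2},\beta-n^{-1/2}]$ is a gap, by (\ref{ratio}) and (\ref{kl}).

The idea is that zeros force gaps to grow as $n$ decreases, and there is only a bounded amount of room.

\begin{lemma}\label{grow}
Given $\eta,A>0$ there are $L_0,c,C$ such that the following holds. Let $|I|=\ell$, $n\ell^2\ge1$, $3I\subset[\alpha,\beta]\subset[\eta,1-\eta]$ and $\beta-\alpha\le A\ell$. Suppose that $[\alpha,\beta]$ is an $(N,\ell)$-gap with $N\ge L_0n$. Then an $(n,2\ell)$-gap is obtained by moving one endpoint outwards by some $\gamma$ with
\[
0\le\gamma\le\min(\ell,\eta/2),\qquad\gamma\ge cW_n(I)/\ell-Cn^{-1/2},
\]
and then moving both inwards by $n^{-1/2}$. If $D(\cdot,\alpha)\le D(\cdot,\beta)$ on $2I$, the endpoint moved outwards can be taken to be $\alpha$, and symmetrically for $\beta$.
\end{lemma}

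\begin{proof}
Let $\nu$ be $\delta_\alpha+\delta_\beta$ plus the restriction of $|\mu|$ to the complement of $[\alpha,\beta]$. By the gap property and unimodality, $|u(s,N)|\le\int e_x(\Re s,N)\nu(dx)$ for $|\Im s|\le N\ell$.

Let $t_0$ be the midpoint of $I$. Split (\ref{flow}) as $u_-+u_+$, according to whether $i\le(N-n)t_0$. Then
\[
|u_-(s)|\le\int\mathbb P\big[\mathrm{Bin}(N-n,x)\le(N-n)t_0\big]\,e_x(\Re s,n)\,\nu(dx).
\]
For $x\ge\beta$ the probability is at most $e^{-2(N-n)\ell^2}$. Write $s=nw$ and $t=\Re w$, with $|\Im w|\le3\ell$, and evaluate kernels at $(nt,n)$. Within distance $\ell$ of $[\alpha,\beta]$ we have $e_x\le e_t\le e^{Cn\ell^2}e_\alpha$. So for large $L_0$,
\begin{equation}
|u_-|\le3e_\alpha\ \ (\alpha\le t\le\beta+\ell),\qquad|u_+|\le3e_\beta\ \ (\alpha-\ell\le t\le\beta),\qquad|u_\pm|\le3e_t. \label{split}
\end{equation}

Put $P=u_-(nw)/(3e_\alpha(nw,n))$ and $Q=u_+(nw)/(3e_\beta(nw,n))$. In the variable $\omega=(w-t_0)/\ell$, these functions are holomorphic, real on the real axis, and bounded by $1$ for $|\omega|\le3/2$. The function $P+c_0e^{T\omega}Q$ has $Z=Z_n(I)$ zeros in $[-1/2,1/2]$, where $c_0>0$ and $T=n\ell[\zeta(\beta)-\zeta(\alpha)]\asymp n\ell^2$.

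Let $e^{-a}$ be the smaller of the maxima of $|P|$ and $|Q|$ on $\mathbb D=\{|\omega|\le1/2\}$. We claim that
\begin{equation}
a\ge c\min(Z,T)-C. \label{small}
\end{equation}
Assume $a<\infty$. Dividing by Blaschke factors shows that a function bounded by $1$ on the unit disc, with $r$ zeros in $\mathbb D$, is at most $(4/5)^r$ on $\mathbb D$. Thus $P$ has at most $Ca$ zeros in $\mathbb D$. By Rolle's theorem $G=PQ'-P'Q+TPQ$ has at least $Z-1-2Ca$ zeros there, so $|G|\le CTe^{Ca}(4/5)^Z$ on $\mathbb D$.

Cartan's minimum modulus theorem \cite{levin} gives a circle $|\omega|=r\in[1/4,1/2]$ on which $|P|,|Q|\ge e^{-C(a+1)}$. Integrate $(\log(Q/P))'+T=G/(PQ)$ along its upper half and take real parts:
\[
T/2\le C(a+1)+Te^{C(a+1)}(4/5)^Z.
\]
This proves (\ref{small}).

If $D(\cdot,\alpha)\le D(\cdot,\beta)$ on $2I$, then $|c_0e^{T\omega}|\le1$ on the unit disc. In that case $|P|\le2(4/5)^Z+e^{-T/2}$ on $\mathbb D$ directly. By symmetry we may therefore assume that $|P|\le e^{-a}$ on $\mathbb D$, where $0\le a\le T$ satisfies (\ref{small}).

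Put $\gamma=c'a/(n\ell)$ and $\alpha'=\alpha-\gamma$, with $c'$ small. By (\ref{split}), the subharmonic function $\log|P|-nD(\alpha',\alpha)$ is nonpositive on $[\alpha',\beta]\times[-3\ell,3\ell]$. Fix a small $c''$. For $t\le\beta-c''\ell$ and $|\Im w|\le2\ell$, the harmonic measure of $\mathbb D$ in this rectangle is at least $c(t-\alpha')/\ell$. By (\ref{ratio}), at such points
\[
|u_-|\le3e_{\alpha'}\exp\big\{(t-\alpha')\big(n[\zeta(\alpha)-\zeta(\alpha')]-ca/\ell\big)\big\}\le3e_{\alpha'}.
\]
For $t\ge\beta-c''\ell$ we have $e_\alpha\le e_\beta$. Hence $|u|\le6\max(e_{\alpha'},e_\beta)$ on $[\alpha',\beta]\times[-2\ell,2\ell]$, as required.
\end{proof}

Let $\mathcal N$ be a geometric progression of powers of two with large ratio $L\ge4$. Say that $I$ is \emph{cleared at $n$} if $5I$ is an $(n,|I|)$-gap.

\begin{lemma}\label{iter}
Let $|I|=\ell$, and let $H$ be a closed interval with $5I\subset H\subset[\eta,1-\eta]$ and $|H|\le A\ell$. Suppose that $I$ is cleared at $n''\in\mathcal N$, and that $H$ is not an $(n,2\ell)$-gap for any $n\in\mathcal N\cap[n',n'']$, where $n'\ge4\ell^{-2}$. If $L\ge L(\eta,A)$, then
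\[
\sum_{n\in\mathcal N\cap[n',n'']}W_n(I)\le C(\eta,A)\ell^2.
\]
\end{lemma}

\begin{proof}
Start from $5I$ and apply Lemma \ref{grow} down the progression. The inward moves of each endpoint total at most $\ell$, so the gap always contains $3I$. One endpoint always lies in $H$.

Call $x$ \emph{far} if $D(t,x)\ge\max_{x'\in H}D(t,x')$ for all $t\in2I$. If the other endpoint is far, we move the one in $H$. By (\ref{kl}) and the growth of $D(t,\cdot)$ at $0$ and $1$, the points which are not far lie within $C\ell$ of $I$ and in a fixed compact subset of $(0,1)$. So Lemma \ref{grow} always applies with fixed parameters, and the outward moves total at most $C\ell$. Summing their lower bounds gives the result.
\end{proof}

\begin{lemma}\label{local}
Let $|I|=\ell$, $12I\subset[\eta,1-\eta]$ and $L\ge L(\eta)$, and truncate $\mathcal N$ at any level. Let $\tau(I)$ be the maximum of $4\ell^{-2}$ and of the $n\in\mathcal N$ at which $I$ is cleared. Then
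\[
\Sigma(I):=\sum_{n\in\mathcal N,\ n>\tau(I)}Z_n(I)/n\le C(\eta)\ell^2.
\]
\end{lemma}

\begin{proof}
Let $t_0$ be the midpoint of $I$. The function $u(nw,n)/e_{t_0}(nw,n)$ is bounded by $e^{Cn\ell^2}$ for $|w-t_0|\le6\ell$, hence by $e^{Cn\ell^2}(4/5)^{Z_n(I)}$ for $|w-t_0|\le3\ell$. So $I$ is cleared at $n$ unless $Z_n(I)\le Cn\ell^2$.

Let $I'$ be a half of $I$. For $\tau(I)<n\le\tau(I')$ we thus have $Z_n(I')/n\le CW_n(I')$. At most one such $n$ is at most $16\ell^{-2}$. Lemma \ref{iter}, with $H=5I$, bounds the sum over the others. Therefore $\Sigma(I)\le\Sigma(I')+\Sigma(I'')+C\ell^2$, where $I''$ is the other half. Since $\Sigma$ vanishes on very short intervals, iteration gives $\Sigma(I)\le2C\ell^2$.
\end{proof}

\begin{lemma}\label{count}
Suppose that $u$ vanishes on $r$ pairs of adjacent sites, lying in distinct rows at most $N$. Then $u(\cdot,N)$ has at least $r/4$ zeros in $[a,b]$ in each of two cases:
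\begin{itemize}
\item all descendants of the pairs in row $N$ have first coordinate in $[a,b]$;
\item the pairs lie strictly between two disjoint paths ending at $(a,N)$ and $(b,N)$, on each of which $u$ has a constant strict sign.
\end{itemize}
\end{lemma}

\begin{proof}
Take a maximal family of $r'$ pairs whose $2r'$ polynomials are independent. Each of the $r$ pairs, say in row $n$, has a nonzero combination in their span, of degree $n$ or $n-1$. Thus $2r'\ge r/2$.

Use (\ref{pascal}) to expand these polynomials along paths stopped at row $N$ or at the two bounding paths. Order the stopping sites down the left path, along row $N$, and up the right path. The matrix of path counts has rank $2r'$. Disjoint paths preserve their order, and inserting two adjacent starting points is an even permutation. By the Lindstr\"om--Gessel--Viennot formula \cite{gv}, all maximal minors have the same sign or vanish.

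By the Gantmacher--Krein theorem (see \cite{karp}), a nonzero vector in the kernel of such a matrix has at least $2r'$ sign changes, when its zero entries are given the most favourable signs. The values of $u$ at the stopping sites form a vector in the kernel. So $u(k,N)u(k+1,N)\le0$ for at least $2r'$ values of $k\in[a,b-1]$, which gives $r'$ distinct zeros. If the vector is zero, the conclusion is immediate.
\end{proof}

We now prove the proposition. Let $0<\|f\|_1\le1$ and $\mu=f\,dx$. At each Lebesgue point $y$,
\begin{equation}
(n+1)\binom nku(k,n)\to f(y)\quad\text{uniformly for }|k-ny|\le\sqrt n+2, \label{leb}
\end{equation}
because these beta densities are bounded by $C\sqrt ne^{-cn(x-y)^2}$.

\medskip\noindent\textbf{First step:} $\sum1/n_j<\infty$.

Fix a Lebesgue point $y$ with $f(y)\ne0$. By (\ref{leb}), a fixed interval containing $y$ in its interior is not a gap for large $n$. For short intervals $I$, apply Lemma \ref{local} above $\tau(I)$, and Lemma \ref{iter} with $H=[\eta,1-\eta]$ below it. Finitely many progressions cover the powers of two. Hence, for every compact interval $I\subset(0,1)$,
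\begin{equation}
\sum_{N=2^i}\min(Z_N(I)/N,1)<\infty. \label{global}
\end{equation}

If $f$ is supported in $[4\eta,1-4\eta]$, then (\ref{global}) also holds for $I=[0,2\eta]$, by a one-sided form of the argument. Here $u$ is entire in $s$. Call $\beta$ an \emph{edge at $n$} if $|u(nw,n)|\le e_\beta(n\Re w,n)$ on $[-1,\beta]\times[-1,1]$. The point $4\eta$ is always an edge.

If $\beta\in[3\eta,1-2\eta]$ is an edge at $Ln$, then (\ref{flow}) bounds $u(nw,n)/(2e_\beta(nw,n))$ by $1$ on $[-2,\beta]\times[-2,2]$. This quotient is therefore at most $e^{-cZ_n(I)}$ on a fixed disc. The harmonic measure step of Lemma \ref{grow} shows that $\beta+c\min(Z_n(I)/n,1)-n^{-1/2}$ is an edge at $n$. For large $n$ no edge exceeds $y+\eta$, and (\ref{global}) follows. The endpoint $1$ is symmetric.

Now apply the first case of Lemma \ref{count} to the pairs with $N/2<n_j\le N$. By (\ref{global}), $\sum1/n_j<\infty$ if $f$ vanishes near $0$ and $1$. For general $f$, the sum over the ratios in $[\delta,1-\delta]$ is finite. For fixed $k$, the function $u(k,\cdot)$ is bounded, holomorphic and nonzero on a half-plane. Blaschke's condition thus covers bounded $k_j$, and similarly bounded $n_j-k_j$.

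\medskip\noindent\textbf{Second step:} localization.

Up to a null set, $\{f\ne0\}$ is a countable union of compact sets $E\subset(0,1)$ with two properties. The maximal function of $f$ is bounded on $E$. For $y\in E$, $n\ge n_E$ and $|k-ny|\le\sqrt n+2$, the left side of (\ref{leb}) has a fixed sign and modulus at least $c$. Fix such a set and discard the $j$ with $n_j<n_E$. No remaining ratio lies in $E$.

We claim that every sufficiently short component $I=(y,y')$ of the complement of $E$ satisfies
\begin{equation}
\sum_{k_j/n_j\in I}1/n_j\le C\ell^2,\qquad\ell=|I|. \label{gapsum}
\end{equation}
The pairs in this sum have $n_j>\ell^{-2}$. They lie strictly between the paths $(\lfloor ny\rfloor,n)$ and $(\lceil ny'\rceil,n)$, $n\ge n_E$, on which $u$ has constant sign.

Put $n_0=\lceil\ell^{-2}\rceil$ and $\mu'(dx)=c\ell^{-1}e^{-n_0D(y,x)}f(x)dx$. The bound on the maximal function gives $\|\mu'\|\le1$ for a fixed small $c$. The transform of $\mu'$ is
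\[
u'(s,n)=c\ell^{-1}u(s+yn_0,n+n_0)/e_y(yn_0,n_0).
\]
For $n\ge n_0$ and $s=\lfloor y(n+n_0)\rfloor-yn_0$, the bound $\binom Nke_y(k,N)\le CN^{-1/2}$ gives
\[
|u'(s,n)|\ge c(n\ell^2)^{-1/2}e_y(s,n).
\]
So, for $\mu'$, the interval $J=[y-4\ell,y+4\ell]$ is not cleared at any $n\ge C\ell^{-2}$. Lemma \ref{local} yields $\sum Z'_n(J)/n\le C\ell^2$, summed over these $n\in\mathcal N$. By the second case of Lemma \ref{count}, in row $n+n_0$, at most $4Z_n'(J)$ of our pairs have $n_j\le n$. This proves (\ref{gapsum}).

\medskip\noindent\textbf{Conclusion.}

We use Marcinkiewicz's classical integration argument. By (\ref{gapsum}), the terms of $\Delta$ coming from a short component $I$ have integral at most $C|I|$ over $E\setminus3I$, and $\sum|I|\le1$. Almost every point of $E$ lies in only finitely many intervals $3I$ and is not an endpoint of a component. At such a point, the finitely many components not yet accounted for contribute a finite sum, by the first step. \qed

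\subsection{Proof of Theorem \ref{elim}}

We multiply the coefficients of $p$ by a function $\chi$ of the site, equal to $1$ at the remote sites, and subtract the result from $p$. The difficulty is to let $\chi$ vary only where the partial sums of $p$ are under control.

Write $p(x)=\sum a(z)e_x(z)$, and fix $N$ larger than all rows involved. For a function $g$ on the edges ending in rows at most $N$, define
\[
v(z')=a(z')+\sum_{z\to z'}v(z),\qquad h_g(z')=\sum_{z\to z'}\big(h_g(z)+g(z,z')\big),
\]
and $\langle g,\phi\rangle=\sum g(z,z')\phi(z')$. By (\ref{pascal}),
\[
\sum_k(v+h_g)(k,N)\,e_x(k,N)=p(x)+\langle g,e_x\rangle.
\]
The case $g=0$ of the next lemma is essentially due to Avenda\~no \cite{av}.

\begin{lemma}\label{signs}
If $|g(z,z')|\le(|v|-h_{|g|})_+(z)$ on every edge, then $p(x)+\langle g,e_x\rangle$ changes sign at most $2M$ times on $(0,1)$.
\end{lemma}

\begin{proof}
Let $w=v+h_g$. Then $|g(z,z')|\le|w(z)|$, so $w(z)+g(z,z')$ is a nonnegative multiple of $w(z)$. Each row of $w$ is thus obtained from the preceding one by applying a nonnegative bidiagonal matrix, which creates no sign change, and adding $a$. Each nonzero $a(z)$ creates at most two. Descartes' rule in the variable $x/(1-x)$ concludes.
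\end{proof}

\begin{lemma}\label{turan}
Let $\lambda_1,\dots,\lambda_m$ be real with $|\lambda_i-\lambda_j|\ge c_0|i-j|$, where $0<c_0\le1$. For real $c_i$, not all zero, put $\phi(t)=\sum c_ie^{\lambda_it}$ and $\phi^*(t)=\sum|c_i|e^{\lambda_it}$. Then $\int_1^2\log(\phi^*/|\phi|)\,dt\le C(c_0)m$.
\end{lemma}

\begin{proof}
Fix $t$ and $i$, and consider $\tau\mapsto\phi(t+\mathrm i\tau)$. Remove each frequency $\lambda_j$, $j\ne i$, by a difference operator of step $\min(1/m,1/|\lambda_i-\lambda_j|)$. This operator has norm at most $2$, and multiplies the $i$-th term by a number of modulus at least $c_0|i-j|/(2m)$. Hence $\max_{0\le\tau\le1}|\phi(t+\mathrm i\tau)|\ge C^{-m}\phi^*(t)$.

Nazarov's inequality \cite{nazarov} states that a sum of $m$ imaginary exponentials satisfies $\max_{[0,1]}|\cdot|\le(C/|A|)^{m-1}\sup_A|\cdot|$ for measurable $A\subset[0,1]$. It gives
\[
\int_0^1\log\frac{\phi^*(t)}{|\phi(t+\mathrm i\tau)|}\,d\tau\le Cm.
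\]
It remains to see that the continuous function $\tau\mapsto\int_1^2\log|\phi(t+\mathrm i\tau)|dt$ is $\pi m$-Lipschitz. Except at finitely many $\tau\in[0,1]$, its derivative is minus the increment of $\arg\phi$ along the segment. This increment is at most $\pi m$ in modulus, since a nonzero real exponential sum with $m$ terms has fewer than $m$ real zeros.
\end{proof}

We choose an integer $q$ and constants $c_1,\kappa,\Lambda,K$, in this order, depending only on $\eta$. The constants $c,C$ in the four steps below do not depend on $\Lambda$ or $K$.

\medskip\noindent\textbf{First step:} intervals and nodes.

Consider a remote site with ratio $t$. For $m\in\{1,2,4,\dots\}$ put $\rho=\Lambda m/s$. If $|E\cap[0,t]|>\rho$, say that the left side is \emph{present}, and choose $y_0\in E$ with $|E\cap[y_0,t]|=\rho$. Otherwise put $y_0=0$. Define $y_1$ symmetrically.

Let $B=[y_0,y_1]$ and $R=|B|$. Let $Y$ be the set of endpoints on the present sides, $b=\sum_{y\in Y}e_y$ and $d(x)=\dist(x,Y)$.

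Divide $B$ into $q$ equal parts. On a present side, take the middle third, in measure, of the portion of $E$ between $t$ and the endpoint. One of the $q$ parts contains measure at least $\rho/(3q)$ of it. For large $\Lambda$, choose there $m$ \emph{nodes} $x_1<\dots<x_m$ in $E$, at mutual distances at least $1/s$. They form a \emph{group}, and lie at distance at least $\rho/3$ from $t$ and from $Y$.

Let $\mathcal Z$ be the set of sites with $k-ny_0\ge c_1s$ and $ny_1-k\ge c_1s$, each condition being imposed only if its side is present. By (\ref{ratio}), for $x\in[\eta,1-\eta]$ not interior to $B$,
\begin{equation}
e_x\le e^{-c_1s\dist(x,B)}\,b\quad\text{on }\mathcal Z. \label{decay}
\end{equation}
For $g^0\ge0$, let $\mathcal G(g^0)$ be the compact convex set of functions $g$, carried by the edges ending in $\mathcal Z$, such that
\[
|g(z,z')|\le(|v|-h_{g^0})_+(z),\qquad\langle|g|,b\rangle\le\kappa.
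\]
Call a group \emph{controllable} if, whenever $g^0\ge0$ and $\langle g^0,b\rangle\le1$, every vector in $\{-2,2\}^m$ equals $(\langle g,e_{x_i}\rangle)_{i\le m}$ for some $g\in\mathcal G(g^0)$.

\medskip\noindent\textbf{Second step:} few nodes are controllable.

Take disjoint intervals $B$, each with one controllable group. We claim that these groups have at most $2M+1$ nodes in all.

Assign alternating targets $\pm2$ to the nodes. Consider the families $(g_B)$ with $g_B$ carried by the edges ending in $\mathcal Z_B$ and $\langle|g_B|,b_B\rangle\le\kappa$. Each $B$ has length at least $1/s$. So for small $\kappa$, (\ref{decay}) gives
\begin{equation}
\sum_{B:\ x\notin\operatorname{int}B}\langle|g_B|,e_x\rangle\le C\kappa\le\tfrac12,\qquad x\in[\eta,1-\eta]. \label{interf}
\end{equation}
Thus $g^0=\sum|g_B|$ satisfies $\langle g^0,b_B\rangle\le1$ for every $B$.

Map $(g_B)$ to the set of families in $\prod\mathcal G_B(g^0)$ which attain the targets. This correspondence has a closed graph and nonempty convex values, so Kakutani's theorem gives a fixed point. The sets $\mathcal Z_B$ are disjoint, hence $g=\sum g_B$ satisfies the hypothesis of Lemma \ref{signs}. By (\ref{interf}) and $|p|\le1$, the function $p(x)+\langle g,e_x\rangle$ alternates in sign on the nodes. The claim follows.

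For each remote site, now select the least $m$ for which no group is controllable. It exists, since no side is present for large $m$. Let $B_z$ be the corresponding interval $B$, enlarged by $\rho$ on both sides.

In the coordinate $x\mapsto|E\cap[0,x]|$, the interval $B_z$ lies within $2\rho$ of the image of $t$. If $m>1$, the concentric interval of radius $\rho/2$ carries a controllable group of $m/2$ nodes. Select disjoint intervals among the latter, largest first. Their $6$-fold dilates cover the images of all $B_z$ with $m>1$. The claim bounds their total length, and each site with $m=1$ contributes at most $4\Lambda/s$. Therefore
\begin{equation}
\Big|E\cap\bigcup B_z\Big|\le C\Lambda M/s. \label{cover}
\end{equation}
If some selected interval has no side present, it is $[0,1]$ and the theorem is proved. We assume otherwise.

\medskip\noindent\textbf{Third step:} enclosing a remote site.

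Fix a remote site $(k_*,n_*)$ and its selected interval $B$. For each group, non-controllability and separation of convex sets give $g^0\ge0$ with $\langle g^0,b\rangle\le1$, and a function $u=\sum c_ie_{x_i}$ with $\sum|c_i|=1$, such that
\begin{equation}
\langle g,u\rangle<2\quad\text{for all }g\in\mathcal G(g^0). \label{sep}
\end{equation}
Put $u^*=\sum|c_i|e_{x_i}$. Let $\xi$ be the point of $[\eta/2,1-\eta/2]$ nearest to $t$.

\emph{A starting ratio.} There is $\gamma\in B$ such that each group lies on one side of $\gamma$, at distance at least $\delta=R/q$, and
\begin{equation}
D(\gamma,y)-D(\gamma,x)\ge cR\,d(x)\quad\text{for all nodes }x\text{ and all }y\in Y. \label{margin}
\end{equation}
If only the left side is present take $\gamma=1$; if only the right, take $\gamma=0$.

Otherwise let $\gamma_0$ solve $D(\gamma_0,y_0)=D(\gamma_0,y_1)$. By (\ref{kl}) it lies at distance at least $cR$ from $Y$, and it serves if both groups are at distance at least $\delta$ from it. If not, one group lies within $2\delta$ of $\gamma_0$. By symmetry, assume that the other meets $[\gamma_0,y_1]$. One of $\gamma_0+3\delta$ and $\gamma_0+7\delta$ is at distance at least $\delta$ from both groups; call it $\gamma$. Then $D(\gamma,y_1)\le D(\gamma,y_0)$, which gives (\ref{margin}) for nodes to the right of $\gamma$. Nodes to the left are within $9\delta$ of $\gamma$, which gives (\ref{margin}) for large $q$.

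\emph{A starting site.} Apply Lemma \ref{turan} with $\lambda_i=-(s/R)D(\gamma,x_i)$. By Markov's inequality there is a real $\nu\in[s/R,2s/R]$, common to the groups, with $|u|\ge C^{-m}u^*$ at $(\gamma\nu,\nu)$. Note that $\Lambda m\le sR\le s/R$.

Let $z'=(k',n')$ be a site whose coordinates are within $m+1$ of this point. The function $x\mapsto e_x(\gamma\nu,\nu)/e_x(z')$ is bounded by $C^m$ on a fixed complex neighbourhood of $[\eta,1-\eta]$. By Newton's formula, its interpolating polynomial at the $m$ nodes has coefficients at most $C^m$ in the basis $x^l(1-x)^{m-1-l}$. So $|u|\ge C^{-m}u^*$ at one of the sites $z_0=(k'+l,n'+m-1)$, $0\le l<m$.

When both sides are present, take $n'=\lfloor\nu\rfloor$, with $k'=\lfloor\gamma\nu\rfloor$ for the left group and $k'=\lfloor\gamma\nu\rfloor-m$ for the right group. The two starting sites then share a row, and that of the left group lies further to the right. When $\gamma=1$, use the basis $x^l$ to obtain $z_0$ on the boundary $k=n$; the case $\gamma=0$ is symmetric.

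In all cases the row of $z_0$ is at most $3s/R$. For nodes $x$ and $y\in Y$,
\begin{equation}
\log\frac{e_x}{e_y}(z_0)\ge cs\,d(x)-Cm,\qquad\log\frac{e_x}{e_\xi}(z_0)\ge-Cs|x-\xi|-Cm. \label{start}
\end{equation}
Both $s\,d(x)$ and $s|x-\xi|$ are at least $c\Lambda m$, so terms $Cm$ are absorbed when $\Lambda$ is large.

\emph{A path.} For each group put
\[
\psi=u^*+\sum_{y\in Y\cup\{\xi\}}\frac{u^*(z_0)}{e_y(z_0)}\,e_y,\qquad U=\frac u{\theta\psi},\qquad\mathcal S=\{|U|\ge\tfrac12\},
\]
where $\theta=C^{-m}$ is chosen so that $|U(z_0)|\ge1$. By (\ref{pascal}), $U(z)$ is a convex combination of its values at the children of $z$. Hence an infinite path starts at $z_0$ on which $|U|\ge1$.

On $\mathcal S$ we have $u^*\ge|u|\ge\theta\psi/2$. So for $z\in\mathcal S$ and $y\in Y\cup\{\xi\}$, some node $x$ satisfies
\begin{equation}
\frac{e_x}{e_y}(z)\ge\frac\theta2\,\frac{e_x}{e_y}(z_0). \label{mediant}
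\end{equation}
For $y\in Y$, let $\sigma_y$ denote $k-ny_0$ or $ny_1-k$ accordingly. By (\ref{ratio}), (\ref{start}) and (\ref{mediant}),
\[
C\sigma_y|x-y|\ge cs\,d(x)+2n(x-y)^2.
\]
For one $y\in Y$, all nodes of the group satisfy $|x-y|\le2d(x)$, whence $\sigma_y\ge cs$. If both sides are present, it follows that $nR=\sigma_{y_0}+\sigma_{y_1}\ge cs$. For the other endpoint, either $|x-y|=d(x)$ or $|x-y|\ge R/2$, and again $\sigma_y\ge cs$. This fixes $c_1$ so that $\mathcal S\subset\mathcal Z$.

By (\ref{start}), also $|u|\ge C^{-m}e^{c\Lambda m}b\ge2b/\kappa$ on $\mathcal S$. Choosing $g$ with the sign of $u$ in (\ref{sep}), we obtain
\begin{equation}
\sum_{z\to z'\in\mathcal S}(|v|-h_{g^0})_+(z)\,b(z')\le\kappa, \label{control}
\end{equation}
where, as always, the edges end in rows at most $N$.

Finally, $n_*|x-\xi|\ge cKs$ for every node $x$, and $n_*>3s/R$. For the left group, a site $(k,n_*)$ with $k\ge k_*$ has
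\[
\log(e_x/e_\xi)\le-2n_*(x-\xi)^2\le-cKs|x-\xi|.
\]
For large $K$, (\ref{start}) and (\ref{mediant}) show that this site is not in $\mathcal S$. So the path $l(n)$ of the left group has $l(n_*)<k_*$. Likewise the path $r(n)$ of the right group has $r(n_*)>k_*$.

The two paths start in the opposite order, so they meet in some row $n_c<n_*$. The region
\[
\mathcal D=\{(k,n):n\ge n_c,\ l(n)\le k\le r(n)\}
\]
contains the remote site. Only its sites on the paths are adjacent to its complement. If a side is absent, the boundary of the triangle replaces the missing path, and $n_c$ is the starting row.

\medskip\noindent\textbf{Fourth step:} a smooth cutoff.

Let $\mathbb E_x$ refer to the walk which moves to the right child with probability $x$. For a function $\phi$ of the site, let $\nabla\phi$ be its increment over one step. Put
\[
\mathcal L\phi=\mathbb E_x\nabla\phi,\qquad\Gamma\phi=|\mathcal L\phi|+\mathbb E_x(\nabla\phi)^2.
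\]
Let $\mathbf U$ be the vector of the one or two functions $U$. Fix a smooth $\Phi$ with bounded first and second derivatives and values in $[0,1]$, equal to $0$ when all coordinates have modulus at most $1/2$, and to $1$ when one has modulus at least $3/4$. Put $\chi_B=1$ on $\mathcal D$ and $\chi_B=\Phi(\mathbf U)$ elsewhere. It vanishes at ratios outside $B$.

Taylor's formula gives $\Gamma\chi_B\le C\sum_U\Gamma U$. This holds on the paths too, since $\Phi$ is flat there. Moreover $\Gamma\chi_B\le2$, and $\Gamma\chi_B$ vanishes outside the set $\mathcal P$ of sites having a child in one of the sets $\mathcal S$. We claim that, for $x\in[\eta,1-\eta]\setminus B$,
\begin{equation}
\sum_{z:\ n<N}|v|\,e_x\,\Gamma\chi_B\le C^me^{-c_1s\dist(x,B)}. \label{error}
\end{equation}

The function $\psi$ is a positive combination of kernels $e_y$ with $y\in B$. Let $\Pi$ be the proportion of $\psi$ contributed by the $y$ above a given level. Then $\Pi$ is at least as large at the right child as at the left one. Also $\Pi(z)$ is the average of these two values, with a weight $\bar x(z)\in B$ on the right child. Since $x\notin B$, $\mathcal L\Pi$ has constant sign.

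Thus $\Pi$ or $1-\Pi$ is a submartingale with values in $[0,1]$, and $\mathbb E_x\sum_n\Gamma\Pi(z_n)\le2$ from any starting site. As $\theta U$ is a signed sum of at most $2m$ such proportions,
\begin{equation}
\mathbb E_x\sum_n\Gamma\chi_B(z_n)\le Cm^2\theta^{-2}\le C^m. \label{green}
\end{equation}

At a site with a child in the set $\mathcal S$ of some group, write $|v|\le(|v|-h_{g^0})_++h_{g^0}$ with the $g^0$ of that group. The first term is handled by (\ref{control}) and (\ref{decay}), since $e_x(z)\le e_x(z')/\eta$ on each edge.

For the second term, decompose the paths counted by $h_{g^0}$ at their first visit to $\mathcal P$. This yields masses $g^1\ge0$ on $\mathcal P$, with $\sum g^1b\le\langle g^0,b\rangle\le1$ by (\ref{pascal}). Then (\ref{green}) and (\ref{decay}) give
\[
\sum h_{g^0}\,e_x\,\Gamma\chi_B\le C^m\sum g^1e_x\le C^me^{-c_1s\dist(x,B)}.
\]
This proves (\ref{error}).

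\medskip\noindent\textbf{Conclusion.}

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta(0)=0$ and $\vartheta=1$ on $[1,\infty)$. Put $\chi=\vartheta(\sum_B\chi_B^2)$, with one term for each remote site. Then $\chi=1$ at all remote sites. The gradient and Hessian of $\mathbf w\mapsto\vartheta(|\mathbf w|^2)$ are bounded independently of the dimension, so $|\mathcal L\chi|\le C\sum_B\Gamma\chi_B$.

Let $\tilde p=\sum(1-\chi(z))a(z)e_x(z)$. Summation by parts gives
\[
p(x)-\tilde p(x)=\sum_k(\chi ve_x)(k,N)-\sum_{z:\ n<N}ve_x\,\mathcal L\chi.
\]
For $x$ outside the enlarged intervals, $\dist(x,B)=\Lambda m/s+\dist(x,B_z)$. So for large $\Lambda$, (\ref{error}) bounds the last sum by $\sum_ze^{-c_1s\dist(x,B_z)}$.

The numbers $v(k,N)/\binom Nk$ are Bernstein coefficients of $p$, hence bounded independently of $N$. The first sum is therefore bounded by a multiple of $\mathbb P[\mathrm{Bin}(N,x)/N\in\bigcup B]$. There are finitely many possible intervals. Let $N\to\infty$ along a subsequence on which they are fixed and the coefficients of $\tilde p$ converge. The first sum tends to $0$, and with (\ref{cover}) the theorem follows. \qed

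\subsection{Proof of Theorem \ref{distr}}

(a) Let $J\subset(0,1)$ be a compact interval at positive distance from the ratios. For $s=2^i$, let $M_i$ be one plus the number of sites with $n\dist(k/n,J)<2Ks$. Then $\sum M_i2^{-i}<\infty$. Let $\mathcal V$ be the space of polynomials $P$ such that $P''$ is a combination over $S$.

Suppose that $|P|\le1$ on an interval $J'\subset J$, and that $p=P''$ involves only the sites counted by $M_i$. By Lemma \ref{signs}, $P$ and $P'$ have $O(M_i)$ intervals of monotonicity. Hence, on $J'$,
\[
\int|P'|\le CM_i,\qquad\int_{\{|P'|\le s\}}|p|\le CM_is,\qquad|\{|p|>s^2\}|\le CM_i/s.
\]
Apply Theorem \ref{elim} to $p/s^2$ on $J'\cap\{|p|\le s^2\}$. Every $B_z$ contains a point outside $J$. So after shortening $J'$ by $CM_i/s+s^{-1/2}$ at each end, we have $|p-\tilde p|\le M_is^2e^{-c\sqrt s}$. The same bound holds for suitable second primitives.

These losses are summable in $i$. Iterating down to a fixed large $i_0$, every $P\in\mathcal V$ with $|P|\le1/2$ on $J$ is within $1/8$ of a polynomial of bounded degree on $\frac12J$. Thus $\mathcal V$ is not dense in $C(J)$, and a nonzero measure $\nu$ on $J$ annihilates it.

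The function $f(x)=\int(y-x)_+\nu(dy)$ is Lipschitz, nonzero and supported in $J$, and $\int fP''=\int P\,d\nu=0$ on $\mathcal V$. Since $F$ has a bounded density, $F^{-1}+\epsilon f$ is a quantile function for small $\epsilon$. It defines $G$.

(b) Let $f$ be the difference of the quantile functions. If $\sum1/n_j=\infty$, then $f=0$ by Proposition \ref{zeros}. For dense ratios we use Hoeffding's argument \cite{hoeffding}: beta densities whose ratios tend to a continuity point $y\in(0,1)$ of $f$ concentrate at $y$, so $f(y)=0$. \qed

\subsection{Proof of Proposition \ref{tails}}

Suppose that a Lipschitz function $f$ vanishes on $[0,\delta]$ and is orthogonal to a space $V_0$ of polynomials of degree less than $2^{m_0}$, where $m_0\ge1$. Given $\epsilon>0$, we construct a finite block of pairs, in distinct new rows, with ratios at most $\epsilon$ and $\sum1/n\ge1$. We also construct $g$, vanishing near $0$, with $\|g'\|_\infty\le\epsilon$ and $f+g$ orthogonal to $V_0$ and to the block.

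This suffices. Start from $(x-1/2)_+$ and repeat with $\sum\epsilon\le1/4$. The limit $f$ is nonzero, and $x+f(x)/2$ is a quantile function.

For large integers $L,M$ and $m_0\le m<M$, put
\[
K_m=2^m,\qquad N_m=LK_m(M-m+1),\qquad b_m=N_m-2K_m+1,\qquad N=L2^M.
\]
The block consists of the pairs $(K_m,n),(K_m+1,n)$ with $N_m-K_m+2\le n\le N_m$. Their rows are distinct and at most $N$, and $K_m/n\le1/L$. For fixed $L$, the sum of $1/n$ tends to infinity with $M$.

An element of the enlarged space has the form $p=p_0+\sum_m(1-x)^{b_m}P_m$, where $p_0\in V_0$ and $P_m$ has exponents in $[K_m,2K_m)$. Suppose that $|p|\le1$ on $[0,1]$, and put $r_m=(K_m/N)^2$. On $|x|=r_m$, the Bernstein--Walsh inequality gives $|p|\le e^{CN\sqrt{r_m}}=e^{CK_m}$, and $|1-x|^{\pm N}\le e^{2K_m}$.

Now $p_0$ is a Taylor section of $p$, and $P_m$ is a Taylor section of
\[
(1-x)^{-b_m}\Big(p-p_0-\sum_{l<m}(1-x)^{b_l}P_l\Big).
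\]
Passing from radius $r_l$ to $r_m$ multiplies the maximum of $|P_l|$ by at most $4^{2K_l(m-l)}\le16^{K_m}$. So $A_m=\log^+\max_{|x|=r_m}|P_m|$ satisfies $A_m\le CK_m+\max_{l<m}A_l$, whence $A_m\le2CK_m$. On $[\delta,1]$ it follows that
\[
|(1-x)^{b_m}P_m|\le e^{-\delta b_m}r_m^{-2K_m}e^{CK_m}\le e^{-\delta N_m/2},
\]
for $L$ large independently of $M$.

Since $N_m\ge LM$, we get $|\int fp|\le CMe^{-\delta LM/2}\|p\|_\infty$ on the enlarged space. The Markov and Nikolskii inequalities give $\|p\|_\infty\le CN^4\int_0^1|\int_x^1p|\,dx$. So for large $L$, uniformly in $M$,
\[
\Big|\int fp\Big|\le\frac\epsilon2\int_0^1\Big|\int_x^1p\Big|\,dx.
\]
Fix such an $L\ge1/\epsilon$, and then $M$ with $\sum1/n\ge1$. The space has finite dimension, so the inequality persists with $\epsilon$ in place of $\epsilon/2$ when the outer integral is restricted to some $[\delta',1]$, $\delta'>0$. The Hahn--Banach theorem provides $g'$, supported in $[\delta',1]$ and bounded by $\epsilon$, whose primitive $g$ satisfies $\int gp=-\int fp$. \qed

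\end{document}
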